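\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rems}{Remarks}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\def\nr{{\rm nr}}\def\alg{{\rm alg}}\def\red{{\rm red}}\def\GL{{\rm GL}}
\def\Gm{{\bf G}_m}\def\Ga{{\bf G}_a}\def\A{{\bf A}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}
\def\cG{{\mathcal G}}\def\cQ{{\mathcal Q}}
\def\wh{\widehat}\def\wt{\widetilde}

\title{Gerbes over Laurent series fields\\ and the unramified Brauer group of homogeneous spaces\\ in arbitrary characteristic}
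\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\ge 0$, with separable closure $k_s$. Let $G$ be a smooth connected linear $k$-group with $\Pic G_{k_s}=0$. If $k$ is imperfect, we ask that $G$ be an extension of a reductive group by a split unipotent group. Let $X$ be a homogeneous space of $G$, and let $H$ be the scheme-theoretic stabilizer of a $k_s$-point. Our aim is to compute the unramified Brauer group $\Br_\nr X$, including its $p$-primary and transcendental parts, from the complex of characters $[\wh G\to\wh H]$. This group is a stable birational invariant, and over a global field it carries the Brauer--Manin obstruction to weak approximation.

Extending work of Colliot-Th\'el\`ene and Kunyavski\u\i\ \cite{CTK}, Borovoi, Demarche and Harari \cite{BDH} treated stabilizers \emph{of type (ssumult)}. These are the extensions of a smooth group of multiplicative type by a smooth connected group without characters. They expressed the algebraic Brauer group of a smooth compactification $X^c$ in terms of $\Sha^1_{\omega,\alg}(k,[\wh G\to\wh H])$ when $p=0$ (their Theorem 8.1), with analogues over global and finite fields. Over other fields of characteristic $p$, their method needs the existence of $X^c$ and the vanishing of $H^1(X^c,\mathcal O)$ and $H^2(X^c,\mathcal O)$. Generalizing a theorem of Bogomolov, they also showed, for suitable smooth connected $H$, that there are no transcendental classes of order prime to $p$.

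Borovoi \cite{Bor} later gave another approach for connected stabilizers in characteristic zero. Lucchini Arteche \cite{LA1,LA2} obtained formulas for more general stabilizers in characteristic zero, and for the algebraic classes of order prime to $p$ over finite fields. The $p$-primary part was computed by Blinstein and Merkurjev \cite{BM} for $\GL_n/H$ with $H$ connected reductive. Lourdeaux \cite{Lou} determined the Brauer invariants of all smooth connected groups.

\smallskip
We extend the theorem of \cite{BDH} in several directions. The field is arbitrary, no compactification is needed, and the formula describes all of $\Br_\nr X$. The stabilizer need not be smooth. Finally, for the $p$-primary part the hypothesis (ssumult) disappears, although \cite[Prop.~8.4]{BDH} shows that it cannot be dropped in characteristic zero.

\smallskip
Instead of specializing to finite fields, we embed $k$ in a field $K=\kappa((t))$ whose residue field is perfect and pseudo-algebraically closed (PAC), with absolute Galois group $\Z_p$. Unramified classes vanish at all $K$-points. On the other hand, wild ramification supplies enough $H$-torsors over $K$ to detect every $p$-primary class.

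\smallskip
The main results are as follows.

\smallskip
-- Let $p>0$ and suppose that the stabilizer is \emph{standard} (Definition~\ref{standard}). Then $\Br_\nr X\{p\}$ is algebraic, and there is an exact sequence
$$\Br k\{p\}\to\Br_\nr X\{p\}\to\Sha^1_{\omega,\alg}(k,[\wh G\to\wh H])\{p\}\to H^3(k,\Gm)$$
(Theorem~\ref{main}). Every smooth stabilizer is standard, whatever its component group, and so is every extension of a smooth group by a solvable group scheme. If $G\subset\GL_n$ and $p>n+1$, then \emph{every} stabilizer is standard (Proposition~\ref{examples}).

-- If $H$ is of type (ssumult), or commutative, or smooth and connected, the same sequence is exact for the whole group $\Br_\nr X$, over every field (Corollary~\ref{whole}).

-- Over a field $K$ as above, a standard gerbe $\cG$ is neutral if and only if $\Br K\to\Br\cG$ is injective (Theorem~\ref{neutral}). This is the main step. Its models are the neutrality theorem of Douai \cite{Dou} and the criterion of \cite{BCS} for connected stabilizers over $p$-adic fields; see \cite{Don} for pseudo-reductive bands.

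\smallskip
We do not know whether the first result holds for all non-standard stabilizers, such as those built from Lie algebras of Cartan type. For these we prove it only up to an explicit power of $p$ (Proposition~\ref{arbitrary}).

\section{Notation and conventions}

For a field $k$ we write $\bar k$ for an algebraic closure and $\Gamma_k$ for the absolute Galois group. A \emph{$k$-group} is an affine group scheme of finite type, not necessarily smooth. We write $H_r$ for the $r$-th Frobenius kernel of $H$, and $\wh H$ for the finitely generated group of characters of $H_{k_s}$. Torsors and cohomology are taken in the fppf topology, and $\Br=H^2(-,\Gm)$. The $\ell$-primary torsion of an abelian group $A$ is $A\{\ell\}$.

A complex $[A\to B]$ lies in degrees $-1$ and $0$. For a complex $C$ of $\Gamma_k$-modules, $\Sha^1_{\omega,\alg}(k,C)$ consists of the classes in $H^1(k,C)$ that vanish on every procyclic subgroup of $\Gamma_k$.

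Let $X$ be a smooth geometrically integral $k$-variety. We put $\Br_1X=\ker(\Br X\to\Br X_{k_s})$. A class is \emph{constant} if it comes from $\Br k$. The group $\Br_\nr X$ consists of the classes in $\Br k(X)$ that extend to every discrete valuation ring of $k(X)$ containing $k$. It is functorial for inclusions of function fields. By purity \cite{Ces}, it lies in $\Br X$, and it equals $\Br X^c$ whenever a smooth compactification $X^c$ exists. In particular it is $\Br k$ when $X$ is $k$-rational.

From now on $G$, $X$ and $H$ are as in the introduction, unless stated otherwise; thus $X_{k_s}=G_{k_s}/H$. The condition $\Pic G_{k_s}=0$ means that the reductive quotient of $G$ has simply connected derived group.

We use the following two theorems repeatedly.
\begin{itemize}
\item[(BT)] If $\kappa$ is perfect of cohomological dimension at most $1$ and $S$ is a simply connected semisimple group over $K=\kappa((t))$, then $H^1(K,S)=1$ \cite[4.7]{BT}.
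\item[(FJ)] Let $E/F$ be a Galois extension and let $\Pi\to{\rm Gal}(E/F)$ be a surjection from a projective profinite group. Then $F$ has a perfect PAC extension $\kappa$ with $\Gamma_\kappa\simeq\Pi$, such that restriction to $E$ is the given surjection \cite[Th.~23.1.1]{FJ}. Here PAC means that every geometrically integral $\kappa$-variety has a rational point.
\end{itemize}

\section{Gerbes and their Brauer groups}

A \emph{gerbe} over a field $F$ is an algebraic stack of finite type which is an fppf gerbe with affine automorphism groups. Its \emph{group} is the automorphism group of a geometric point. It is \emph{neutral} if it has an $F$-point.

A \emph{normal subgroup} of a gerbe $\cG$ is a closed subgroup $N$ of its inertia. For $\cG=BH$ this is the same as a normal subgroup of $H$. There is a quotient gerbe $\cQ=\cG/N$ \cite[App.~A]{AOV}. For $x\in\cQ(F)$, the fibre $\cG_x$ is a gerbe whose inertia is the restriction of $N$.

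Let $X^*(N)$ be the group of homomorphisms $N\to\Gm$ over $\cG$. It embeds in the character group of a geometric fibre, so it is finitely generated. We write $X^*(\cG)$ when $N$ is the whole inertia. Pushing $\cG\to\cQ$ out along $\chi\in X^*(N)$ gives a $\Gm$-gerbe over $\cQ$. Its class $b_\chi\in\Br\cQ$ is additive in $\chi$ and compatible with base change on $\cQ$.

\begin{lem}\label{descent}
Let $S$ be a smooth connected $F$-group with $\Pic S_{F'}=0$ for every field $F'\supset F$. Let $m:S\times Y\to Y$ be an action on a smooth geometrically integral variety. Then $\Br[Y/S]\to\Br Y$ is injective, and its image consists of the $\alpha$ with $m^*\alpha={\rm pr}_Y^*\alpha$.
\end{lem}

\begin{proof}
We use the spectral sequence $E_1^{ij}=H^j(S^i\times Y,\Gm)\Rightarrow H^{i+j}([Y/S],\Gm)$. The hypothesis gives $\Pic(S^i\times Y)=\Pic Y$. So the row $j=1$ comes from a constant cosimplicial group, and $E_2^{i,1}=0$ for $i\ge1$. By Rosenlicht's lemma, a unit on $S^i\times Y$ is the product of a character of $S^i$ and a unit on $Y$. Hence the normalized complex of the row $j=0$ vanishes in degrees $\ge2$. It follows that $\Br[Y/S]=E_2^{0,2}$.
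\end{proof}

Every gerbe $\cG$ carries a vector bundle on which inertia acts faithfully: take the direct image of such a bundle from a finite extension that neutralizes $\cG$. Its frame bundle $Y$ is a form of a quotient of $\GL_n$, hence a smooth geometrically integral variety, and $\cG=[Y/\GL_n]$. The map $Y(F)\to\cG(F)$ is onto on isomorphism classes.

\begin{lem}\label{kernel}
{\rm(a)} There are a field $F'\supset F$ and a point of $\cG(F')$ such that $\Br\cG\to\Br F'$ is injective. In particular $\Br\cG$ is torsion.

{\rm(b)} The kernel of $\Br(\cG/N)\to\Br\cG$ is $\{b_\chi:\chi\in X^*(N)\}$.
\end{lem}

\begin{proof}
For (a), take the generic point of $Y$ and apply Lemma~\ref{descent}. For (b), a $\Gm$-gerbe over $\cG/N$ becomes trivial on $\cG$ exactly when it receives a morphism from $\cG$ over $\cG/N$. Such a morphism induces a character $\chi$ of $N$ and identifies the target with the push-out along $\chi$.
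\end{proof}

For any $F$-group $H$ we have $\Br BH=\Br F\oplus E(H)$, where $E(H)$ consists of the classes vanishing at the trivial torsor. A $\Gm$-gerbe over $BH$ trivialized at that point is the classifying stack of a central extension
$$1\to\Gm\to\wt H\to H\to1,$$
and $E(H)$ is the group of these extensions. For $e\in E(H)$, we have $me=0$ if and only if $\wt H$ has a character of weight $m$ on $\Gm$. For $\xi\in H^1(F,H)$, the value $e(\xi)\in\Br F$ is the obstruction to lifting $\xi$ to $\wt H$.

\begin{lem}\label{characters}
Suppose that $F$ is algebraically closed in $F'$. Then every character of $H_{F'}$ is defined over $F$, and $E(H)\to E(H_{F'})$ is injective.
\end{lem}

\begin{proof}
A character is a group-like element of $D\otimes F'$ for some finite-dimensional subcoalgebra $D\subset F[H]$. This is an $F$-algebra map $D^\vee\to F'$. Its image is finite over $F$, so it equals $F$. Apply this to $\wt H$ for the second assertion.
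\end{proof}

\section{Standard stabilizers}

In this section $p>0$. Call a group \emph{classical} if $p>3$ and, geometrically, it is the first Frobenius kernel $S_1$ of a simply connected semisimple group $S$ with no factor of type $A_{mp-1}$. The centre of $S$ then has order prime to $p$. Moreover $\Aut S\to\Aut({\rm Lie}\,S)=\Aut S_1$ is an isomorphism of group schemes. Indeed it is injective on Lie algebras, it is bijective on geometric points \cite{St1}, and its target is smooth (see \cite[Th.~6.8]{KY}).

\begin{defi}\label{standard}
A gerbe is \emph{standard} if its inertia has a finite filtration by normal subgroups in which each successive quotient is smooth, commutative or classical. A group $H$ is standard if $BH$ is. The space $X$ \emph{has standard stabilizer} if the gerbe $[X/G]$ is standard.
\end{defi}

This property is preserved by field extension, and by forming an extension with commutative kernel.

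\begin{prop}\label{examples}
The space $X$ has standard stabilizer in each of the following cases.

{\rm(a)} The $k_s$-group $H$ has a solvable normal subgroup with smooth quotient.

{\rm(b)} There is a homomorphism $G\to\GL_n$ with solvable kernel, and $p>n+1$.
\end{prop}

\begin{proof}
Put $\cG=[X/G]$. A solvable normal subgroup of $\cG$ is filtered by its derived series, which has commutative quotients.

(a) The group $\Gamma_k$ permutes the normal subgroups of $\cG_{k_s}=BH$ with finite orbits. The product of the conjugates of the given subgroup is solvable, has smooth quotient, and descends to $\cG$.

(b) After dividing by a solvable normal subgroup, we may assume that the inertia $I$ acts faithfully on a vector bundle $\mathcal V$ of rank $n$. The quotient $I/I_r$ is smooth for large $r$. For every $r$, it acts faithfully on the $r$-th Frobenius pull-back of $\mathcal V$. So it suffices to filter $I_1$.

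Let $\mathfrak h={\rm Lie}\,I$, and let $\mathcal A\subset{\rm End}\,\mathcal V$ be the unital associative algebra it generates. Let $\mathcal J$ be the kernel of the trace form on $\mathcal A$. Let $\mathfrak r\subset\mathfrak h$ consist of the elements that are central modulo $\mathcal J$. All of these are vector bundles on $\cG$, and we examine a geometric fibre.

Let $V_i$ be the distinct composition factors of the fibre of $\mathcal V$ under $\mathfrak h$. Their dimensions and multiplicities are less than $p$. Hence $\mathcal J$ is the Jacobson radical, and $\mathfrak r$ is the restricted ideal of elements acting by a scalar on each $V_i$. It is triangular, so it defines a solvable normal subgroup of $\cG$.

The quotient $\mathfrak h/\mathfrak r$ embeds in $\prod\mathfrak{pgl}(V_i)\simeq\prod\mathfrak{sl}(V_i)$, and acts irreducibly on each $V_i$. The trace argument in Lie's theorem is valid in dimension less than $p$. It shows that an abelian ideal acts on $V_i$ by scalars, hence by zero. Thus $\mathfrak h/\mathfrak r$ is semisimple. If it is nonzero, then $n\ge2$ and $p>3$.

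By Strade's theorem \cite{Str}, a semisimple Lie algebra over an algebraically closed field of characteristic $p>2$, with a faithful module of dimension less than $p-1$, is a direct sum of classical simple Lie algebras. No summand is $\mathfrak{psl}_{mp}$, whose dimension exceeds $n^2$. The $p$-operation on a centreless Lie algebra is unique, so the quotient of $I_1$ is classical.
\end{proof}

\section{Unramified Brauer group, relation with the complex of characters}

The identification $\wh H=\Pic [X/G]_{k_s}$ makes $\wh H$ a $\Gamma_k$-module. We put $C=[\wh G\to\wh H]$. The next lemma is due to Borovoi and van Hamel \cite{BvH} in characteristic zero. We recall their argument, to show that it needs no hypothesis on $H$.

\begin{lem}\label{complex}
There is an exact sequence, compatible with separable extensions of $k$,
$$\Br k\to\Br_1X\xrightarrow{\ r\ }H^1(k,C)\to H^3(k,\Gm).$$
The last map is zero if $X(k)\ne\emptyset$.
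\end{lem}

\begin{proof}
Put $R=k_s(X)^*/k_s^*$. The assertion is known with $[R\to{\rm Div}\,X_{k_s}]$ in place of $C$ \cite[\S4]{BDH}. Let $D$ be the group of isomorphism classes of $G$-linearized line bundles on $X_{k_s}$ with a nonzero rational section. Consider the complex
$$[\wh G\oplus R\to D],\qquad(\chi,f)\mapsto(\mathcal O(\chi),f).$$
Forgetting the section maps it onto $C$, with kernel $[R\xrightarrow{\sim}R]$. The computations of Picard groups and units in Lemma~\ref{descent} show that every line bundle on $X_{k_s}$ is linearizable, and that the linearizations of $\mathcal O$ are the $\mathcal O(\chi)$. So taking divisors maps the same complex onto $[R\to{\rm Div}\,X_{k_s}]$, with kernel $[\wh G\xrightarrow{\sim}\wh G]$.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemme 7.4]{BDH}}]\label{inflation}
If a profinite group $\Gamma$ acts on $C$ and $\Gamma'\to\Gamma$ is surjective, then $H^1(\Gamma,C)\to H^1(\Gamma',C)$ is injective.
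\end{lem}

\begin{proof}
Since $\wh G$ is torsion-free, inflation is bijective on $H^1(-,\wh G)$ and injective on $H^2(-,\wh G)$. It is injective on $H^1(-,\wh H)$. Now chase the long exact sequences.
\end{proof}

\begin{prop}\label{easy}
If $\alpha\in\Br_1X$ and $r(\alpha)\in\Sha^1_{\omega,\alg}(k,C)$, then $\alpha\in\Br_\nr X$.
\end{prop}

\begin{proof}
Let $A\supset k$ be a discrete valuation ring of $k(X)$, and let $F$ be the fraction field of its henselization. The maximal unramified extension $F^\nr$ contains $k_s$, so it splits $\alpha$. Therefore $\alpha$ has a residue ${\rm Gal}(F^\nr/F)\to\Q/\Z$, which vanishes exactly when $\alpha\in\Br A$. For $\sigma$ in this Galois group, $\alpha$ becomes constant over $k_s^\sigma\subset(F^\nr)^\sigma$. Hence the residue vanishes at $\sigma$.
\end{proof}

\begin{lem}\label{evaluation}
Suppose that $G$ is $k$-rational and that $\Pic G_F=0$ for every field $F\supset k$. Let $\alpha\in\Br_\nr X$.

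{\rm(a)} The class $\alpha$ comes from a unique class in $\Br[X/G]$.

{\rm(b)} Let $\kappa$ be perfect with $\Br\kappa=0$. View $K=\kappa((t))$ as an extension of $k$ through any ring homomorphism $k\to\kappa[[t]]$. Then $\alpha(x)=0$ for all $x\in X(K)$.
\end{lem}

\begin{proof}
(a) Put $F=k(X)$. The class $m^*\alpha$ is unramified on the rational variety $G_F$, so it comes from $\Br F$. Evaluating at the identity gives $m^*\alpha={\rm pr}_X^*\alpha$. Apply Lemma~\ref{descent}.

(b) Give $K(G)=K(u_1,\dots,u_d)$ the Gauss valuation, and let $g$ be the generic point of $G_K$. The point $gx$ lies over the generic point of $X$, so $\alpha(gx)$ is unramified. By (a) it is the image of $\alpha(x)$. Thus the residue of $\alpha(x)$ vanishes over $\kappa(u_1,\dots,u_d)$, and hence over $\kappa$. By Witt's theorem, the residue map $\Br K\to H^1(\kappa,\Q/\Z)$ is an isomorphism.
\end{proof}

\section{Laurent series fields}

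\begin{lem}\label{tori}
Let $K=\kappa((t))$, where $\kappa$ is perfect and $\Gamma_\kappa$ is isomorphic to $\Z_p$ or to $\wh\Z$.

{\rm(a)} If $T$ is an anisotropic $K$-torus, then $H^2(K,T)=0$.

{\rm(b)} Let $M$ be a $K$-group of multiplicative type. A class in $H^2(K,M)$ that is killed by every $K$-character of $M$ is zero.
\end{lem}

\begin{proof}
(a) The field $K$ has cohomological dimension at most $2$, and at most $1$ at its characteristic. So $H^3(K,-)$ vanishes on tori. Let $E/K$ be a finite Galois extension splitting $T$, with group $\Delta$. The kernel of the norm $R_{E/K}T_E\to T$ is a torus, so corestriction $X_*(T)\otimes\Br E\to H^2(K,T)$ is onto. It factors through the $\Delta$-coinvariants. By Witt's theorem, $\Br E$ is divisible and $\Delta$ acts trivially on it. As $X_*(T)_\Delta$ is finite, these coinvariants vanish.

(b) For a torus this follows from (a), since a torus is an extension of a split torus by an anisotropic one. In general, embed $M$ in a torus $T$ with quasi-trivial quotient \cite[Lemma 0.6]{CTS}. Then $H^2(K,M)$ injects into $H^2(K,T)$.
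\end{proof}

A \emph{test field} is a field $K=\kappa((t))$ where $\kappa$ is perfect and PAC, of characteristic $p>0$, with $\Gamma_\kappa\simeq\Z_p$. For such a field $\Br K\simeq\Q_p/\Z_p$. Moreover $\Gamma_K$ is projective: its $p$-cohomological dimension is $1$, and for $\ell\neq p$ its Sylow $\ell$-subgroups are isomorphic to $\Z_\ell$.

\begin{lem}\label{embedding}
Let $k$ have characteristic $p>0$, and suppose that $\Gamma_k$ is a quotient of $\Z_p$. There are a test field $K$ and an embedding $k\to\kappa[[t]]$ for which $k$ is algebraically closed in $K$.
\end{lem}

\begin{proof}
Let $(a_i)$ be a $p$-basis of $k$, with dual derivations $\partial_i$, and let $(z_i)$ be indeterminates. By (FJ) there is a suitable $\kappa\supset k((z_i)_i)$, where $k((z_i)_i)$ denotes the field of rational functions in the $z_i$, such that $\Gamma_\kappa\to\Gamma_k$ is onto. The inclusion $k\subset\kappa$ lifts to a homomorphism $k\to\kappa[[t]]$ with $a_i\mapsto a_i+z_it$. It sends $a$ to $a+t\sum z_i\partial_ia$ modulo $t^2$. Hence $k\cap K^p=k^p$. A separable algebraic extension of $k$ inside $K$ lies in $\kappa[[t]]$, so it embeds in $\kappa$ over $k$ and is trivial.
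\end{proof}

In the rest of this section, and in the next, $K$ is a test field. We write $u'=du/dt$. Differentials are absolute, so $\Omega^1_K=K\,dt$.

\begin{lem}\label{density}
{\rm(a)} As $u$ runs over a nonempty open subset of $K^n$, the points $(u,u')$ are Zariski dense in $\A^{2n}_K$.

{\rm(b)} Let $Y$ be a smooth integral $K$-variety, and let $f\in K(Y)$ not be a $p$-th power. The set of $y\in Y(K)$ at which $f$ is undefined or $f(y)\in K^p$ is nowhere dense.
\end{lem}

\begin{proof}
(a) Fix a point $u_0$ of the set. Take $u=u_0+a^p+tb^p$ coordinatewise, with $a,b\in K^n$ small. Then $u'=u_0'+b^p$, and $(a,b)\mapsto(u,u')$ is a dominant morphism.

(b) Proper closed subvarieties have nowhere dense sets of points. So we may assume that $f$ is regular and that $Y$ has \'etale coordinates $u_1,\dots,u_n$. The set in question is then closed. Write $df=f_0\,dt+\sum f_i\,du_i$, which is nonzero. If $f(y)\in K^p$, then $f_0(y)+\sum f_i(y)u_i(y)'=0$. Suppose that this holds on a nonempty open set. By (a) and the inverse function theorem, the corresponding points $(y,u(y)')$ are Zariski dense in $Y\times\A^n$. So all the $f_i$ vanish, a contradiction.
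\end{proof}

\begin{prop}\label{affine}
Let $B\subset\Br\A^n_K$ be a finite subgroup killed by $p$, with $B\cap\Br K=0$. Then there is a point of $K^n$ at which all the classes of $B$ vanish.
\end{prop}

\begin{proof}
On the \'etale site of $\A^n_K$ there is an exact sequence \cite[\S2]{Shi}
$$0\to\Gm/\Gm^p\xrightarrow{\rm dlog}\Omega^1\xrightarrow{\Phi-1}\Omega^1/d\mathcal O\to0,$$
where $\Phi(f\,dg)=f^pg^{p-1}dg$ is the inverse Cartier operator. With $R=K[u_1,\dots,u_n]$, it gives
$$(\Br R)[p]=\Omega^1_R/\big(dR+(\Phi-1)\Omega^1_R\big).$$
The same holds for $K$, where the residue of differential forms identifies the quotient with $\kappa/\wp(\kappa)$; here $\wp(a)=a^p-a$. So the class of a form $\omega$ vanishes at $u\in K^n$ exactly when
$$\varphi_\omega(u):=\Res(u^*\omega)\in\wp(\kappa).$$

Let $V_N$ be the affine $\kappa$-space of $n$-tuples of Laurent polynomials with exponents in $[-N,N]$. On $V_N$, the function $\varphi_\omega$ is a polynomial. Changing $\omega$ within its class changes $\varphi_\omega$ by an element of $\wp(\kappa[V_N])$.

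We claim that if the class of $\omega$ is not constant, then $\varphi_\omega\notin\wp(\bar\kappa(V_N))$ for all large $N$. Grade forms by giving degree $1$ to $u_i$ and $du_i$, and degree $0$ to $K$ and $dt$. Choose $\omega$ in its class with least possible top degree $m$; then $m>0$. Let $\omega_m=f\,dt+\sum g_i\,du_i$ be its top part. If $\omega_m$ were closed, Cartier's theorem would give $\omega_m\equiv\Phi(\eta)$ modulo exact forms, with $\eta$ zero or of degree $m/p$. Replacing $\omega_m$ by $\eta$ would lower the degree. So $d\omega_m\ne0$.

Integration by parts shows that the derivative of $\varphi_{\omega_m}$ at $u$, in the direction $v$, is
$$\Res\sum_jv_j\Big[\Big(\frac{\partial f}{\partial u_j}-\frac{\partial g_j}{\partial t}\Big)(u)+\sum_i\Big(\frac{\partial g_i}{\partial u_j}-\frac{\partial g_j}{\partial u_i}\Big)(u)\,u_i'\Big]dt .$$
The polynomials in parentheses are the coefficients of $d\omega_m$. By Lemma~\ref{density}(a), one of the brackets is nonzero for some $u$. By continuity we may take $u$ in some $V_N$. A suitable monomial $v$ then makes the derivative nonzero. Thus, for large $N$, the top homogeneous part $\varphi_{\omega_m}$ of $\varphi_\omega$ is not a $p$-th power. But if $\varphi_\omega=\wp(h)$, then $h$ is a nonconstant polynomial by normality, and the top part of $\wp(h)$ is a $p$-th power. This proves the claim.

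Let $\omega_1,\dots,\omega_s$ now represent a basis of $B$, and apply the claim to their nonzero ${\bf F}_p$-linear combinations. For large $N$, the cover of $V_N$ defined by the equations $\wp(y_i)=\varphi_{\omega_i}$ is geometrically integral. It has a $\kappa$-point because $\kappa$ is PAC.
\end{proof}

\section{A neutrality theorem}

Call a gerbe $\cG$ over $K$ \emph{unobstructed} if $\Br K\to\Br\cG$ is injective. By Lemma~\ref{kernel}, this is equivalent to each of the following:
\begin{itemize}
\item $b_\chi=0$ for every $\chi\in X^*(\cG)$;
\item $\cG$ has a point over some field $F$ for which $\Br K\to\Br F$ is injective.
\end{itemize}

\begin{theo}\label{neutral}
Over a test field, a standard gerbe is neutral if and only if it is unobstructed.
\end{theo}

We prove a relative statement, which is better suited to induction. Say that a gerbe $\cQ$ is \emph{good} if, whenever $\cQ=\cG/N$ with $\cG$ unobstructed, there is an $x\in\cQ(K)$ such that $\cG_x$ is unobstructed. It suffices to show that standard gerbes are good.

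\begin{lem}\label{formal}
{\rm(a)} If a quotient $\cQ'$ of $\cQ$ is good, and the fibres of $\cQ$ over all points of $\cQ'(K)$ are good, then $\cQ$ is good.

{\rm(b)} Let $\cQ_1\to\cQ$ be a morphism of gerbes. Suppose that every point of $\cQ$ over a field lifts to $\cQ_1$ after a finite extension of degree prime to $p$. If $\cQ_1$ is good, so is $\cQ$.

{\rm(c)} A gerbe whose group is finite of order prime to $p$ is good.
\end{lem}

\begin{proof}
Part (a) follows by applying the definition twice. In (b), the gerbe $\cG\times_\cQ\cQ_1$ is unobstructed by the second criterion above, since $\Br K$ is $p$-primary. Its fibres over $\cQ_1(K)$ are fibres of $\cG$. In (c), the gerbe is neutral because $\Gamma_K$ is projective, and (b) applies with $\cQ_1={\rm Spec}\,K$.
\end{proof}

Call a gerbe \emph{elementary} if its group is of one of the following kinds:
\begin{enumerate}
\item[(i)] a torus, or an infinitesimal group of multiplicative type;
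\item[(ii)] a smooth commutative group killed by $p$, which is either connected or \'etale;
\item[(iii)] $\alpha_p$;
\item[(iv)] a classical group.
\end{enumerate}
To see that such a gerbe is good, we first kill the obstructions coming from $X^*(N)$. We then move the point so that the fibre has no other characters.

\begin{lem}\label{kill}
Let $\cQ$ be elementary, and let $B\subset\Br\cQ$ be a finitely generated subgroup such that $\Br K\to(\Br\cQ)/B$ is injective. Then $B$ vanishes at some point of $\cQ(K)$.
\end{lem}

\begin{proof}
In case (i), let $\mathcal M\to\cQ$ be the fibre product of the $\Gm$-gerbes attached to generators of $B$. It is unobstructed by Lemma~\ref{kernel}(b). Its group is a central extension of a connected group of multiplicative type by a torus, so it is of multiplicative type. By Lemma~\ref{tori}(b), $\mathcal M$ is neutral, as required.

In the other cases we show that $\cQ=BQ$ with $pE(Q)=0$, and that there is a morphism $\A^n_K\to BQ$ which is injective on Brauer groups. Then $pB\subset B\cap\Br K=0$, and Proposition~\ref{affine} gives the point.

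In cases (ii) and (iii), the gerbe is banded by a commutative $K$-group $Q$. There is an exact sequence $0\to Q\to\Ga^m\to\Ga\to0$; see \cite[Prop.~B.1.13]{CGP} for (ii). So $H^2(K,Q)=0$ and $\cQ=BQ=[\Ga/\Ga^m]$. Lemma~\ref{descent} applies to $\Ga\to BQ$.

In case (iv), let $S^0$ be the split group over ${\bf F}_p$ of the relevant type, and put $A=\Aut S^0$. The inertia of $\cQ$ is a form of $S^0_1$, so it defines a morphism $\cQ\to BA$. This morphism identifies the inertia with the Frobenius kernel $A_1$. Hence $\cQ$ is the gerbe of liftings of some $\tau\in H^1(K,A)$ along the Frobenius map $A\to A$.

Every $K$-form of $S^0$ is quasi-split. Indeed, by (BT) and the vanishing of $H^2$ with coefficients in the \'etale centre, the adjoint quasi-split forms have trivial $H^1$. So $\tau$ comes from the constant group of pinned automorphisms, on which Frobenius is the identity. It therefore lifts, and
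$$\cQ=BS_1=[S^{(p)}/S]$$
with $S$ simply connected and quasi-split. By Lemma~\ref{descent}, $\Br\cQ$ injects into $\Br S^{(p)}$. Over any field, the points of $S^{(p)}$ are generated by those of the unipotent radicals $U^\pm$ of two opposite Borel subgroups \cite[Lemma 64]{St2}. Apply this to the generic point. We find that some product map $\A^n_K=U^+\times U^-\times\dots\times U^+\to S^{(p)}$ has a rational section, so it is injective on Brauer groups.

It remains to see that $pE(Q)=0$. In cases (iii) and (iv), the Frobenius map of a central extension $\wt Q$ lands in $\Gm$, and is a character of weight $p$. In case (ii), the commutator pairing maps the reduced scheme $Q\times Q$ to $\mu_p$, so it is trivial. Thus $E(Q)={\rm Ext}^1(Q,\Gm)$, which is killed by $p$.
\end{proof}

\begin{lem}\label{move}
Let $\cQ=\cG/N$ be elementary, and put $B=\{b_\chi:\chi\in X^*(N)\}$. Suppose that $B$ vanishes at $x_0\in\cQ(K)$. Then there is an $x\in\cQ(K)$ at which $B$ vanishes and for which $X^*(N)\to X^*(\cG_x)$ is onto.
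\end{lem}

\begin{proof}
Use $x_0$ to write $\cQ=BQ$. Let $\mathcal F$ be the direct image of $\mathcal O_N$ on $\cQ$. It is quasi-coherent, so it is a union of finite-dimensional representations of $Q$. Points of $\cQ$ over fields are flat morphisms. Hence the fibre $\mathcal F_x$ is the ring of functions on the inertia of $\cG_x$, and it contains $X^*(\cG_x)$. Being a character can be checked after a faithfully flat base change. So a character of $\cG_x$ extends to $N$ exactly when it is a global section of $\mathcal F$, that is, when it is fixed by the group scheme $\Aut(x)$.

\emph{Suppose that $Q$ is smooth and connected.} A finite-dimensional submodule of $\mathcal F_{x_0}\otimes\bar K$ contains only finitely many characters, and $Q(\bar K)$ permutes them. They are therefore fixed, and $x=x_0$ works.

\emph{Suppose that $Q$ is \'etale.} The group $Q(K_s)\rtimes\Gamma_K$ acts on the finitely generated group $M=X^*((\cG_{x_0})_{K_s})$. For a cocycle $x$, the group $X^*(\cG_x)$ consists of the invariants of $M$ under the twisted action of $\Gamma_K$. Choose a finite Galois extension $E/K$ such that $\Gamma_E$ acts trivially on $Q(K_s)$ and on $M$. If $x(\Gamma_E)=Q(K_s)$, these invariants are fixed by $Q$, as we want.

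If not, $x(\Gamma_E)$ is a proper $\Gamma_K$-submodule $Q'$, and $x$ lies in
$$\ker\big(H^1(K,Q)\to H^1(E,Q/Q')\big).$$
This subgroup has infinite index. Indeed $H^1(K,Q)\to H^1(K,Q/Q')$ is onto, restriction to $E$ has finite kernel, and $H^1(K,Q/Q')$ is infinite. For the last point, embed $Q/Q'$ in $\Ga$ as the kernel of an additive polynomial $\psi$ of degree $d>1$. All sufficiently negative valuations of elements of $\psi(K)$ lie in one class modulo $d$, so $K/\psi(K)$ is infinite.

The classes in $B$ are finitely many commutative extensions, each killed by $p$. So they vanish on a subgroup of finite index in $H^1(K,Q)$. By B.~H.~Neumann's lemma, this subgroup is not covered by finitely many subgroups of infinite index.

\emph{Suppose that $Q$ is infinitesimal.} Write $\cQ=[Y/\GL_n]$ with $Y$ a frame bundle. Evaluation of a Brauer class on $Y(K)$ is locally constant, so $B$ vanishes on a nonempty open set $\Omega\subset Y(K)$. Any two $\bar K$-points of $\cQ$ are uniquely isomorphic. Hence the fibres $\mathcal F_y$, for $y\in Y(K)$, are $K$-structures on one $\bar K$-vector space. That space contains only countably many characters. By Baire's theorem, it suffices to prove the following: if a character $\chi$ is not a global section of $\mathcal F$, then $Z=\{y:\chi\in\mathcal F_y\}$ is nowhere dense.

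We may assume that $Z$ is nonempty, and take one of its points as base point. Then $Y=\GL_n/Q$, and $\chi$ is a non-fixed vector in a finite-dimensional $Q$-submodule $V$ of the fibre. Take a basis of rational sections of the associated bundle on $Y$, viewed as equivariant rational maps $s_i:\GL_n\dashrightarrow V$. Write $\chi=\sum c_is_i$ with $c_i\in K(\GL_n)$. As $\chi$ is not fixed, some $c=c_i$ is not in $K(Y)$.

Let $q>1$ be the least power of $p$ such that $f=c^q$ lies in $K(Y)$. Then $f$ is not a $p$-th power in $K(Y)$. Let $y\in Z$ be a point where the $s_i$ are defined and form a basis. The value of $c$ at the geometric point above $y$ is a coordinate of $\chi\in\mathcal F_y$, so it lies in $K$. Thus $f(y)\in K^p$, and Lemma~\ref{density}(b) concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neutral}]
Let $\cG$ be unobstructed and let $\cQ=\cG/N$ be elementary. By Lemma~\ref{kernel}(b), the group $B=\{b_\chi\}$ satisfies the hypothesis of Lemma~\ref{kill}. Choose $x$ by Lemmas~\ref{kill} and \ref{move}. The kernel of $\Br K\to\Br\cG_x$ then consists of the classes $b_\chi(x)$, which are zero. So elementary gerbes are good.

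Next let $\cQ$ have smooth group. We pass to normalizers, in the manner of Springer \cite{Spr}. Let $\cQ_1$ be the gerbe of pairs $(x,T)$, where $T$ is a maximal torus of $\Aut(x)$. Let $\cQ_2$ classify objects of $\cQ_1$ together with a Sylow $p$-subgroup of the component group of their automorphism group. Maximal tori exist over every field, by Grothendieck's theorem, and the number of Sylow $p$-subgroups is prime to $p$. By Lemma~\ref{formal}(b) it suffices to treat $\cQ_2$.

The group of $\cQ_2$ is smooth. Its identity component is a Cartan subgroup, hence solvable, and its component group has a normal Sylow $p$-subgroup. Filter this Sylow subgroup by its Frattini series, and the identity component by its derived series. Refine each connected commutative quotient by its maximal torus, and then by the images of multiplication by powers of $p$. This filtration is canonical, so it descends to $\cQ_2$. Its quotients are of kind (i), of kind (ii), or finite of order prime to $p$. By Lemma~\ref{formal}, $\cQ_2$ is good.

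A commutative $K$-group is an extension of a smooth group by an infinitesimal one. The latter has a filtration whose quotients are of multiplicative type or equal to $\alpha_p$. So gerbes with commutative group are good as well. By Lemma~\ref{formal}(a), every standard gerbe is good.
\end{proof}

\begin{cor}\label{detect}
Let $H$ be a standard group over a test field $K$, and let $e\in E(H)\{p\}$. If $e(\xi)=0$ for all $\xi\in H^1(K,H)$, then $e=0$.
\end{cor}

\begin{proof}
Let $\beta\in\Br K$ have order $p$. The $\Gm$-gerbe over $BH$ of class $e-\beta$ is standard and has no $K$-point. By Theorem~\ref{neutral}, it kills a nonzero subgroup of $\Br K\simeq\Q_p/\Z_p$, so it kills $\beta$. Lemma~\ref{kernel}(b) gives $\beta=m(e-\beta)$ for some integer $m$. In $\Br K\oplus E(H)$ this says that $(m+1)\beta=0$ and $me=0$. Thus $m$ is prime to $p$, and $e=0$.
\end{proof}

\section{Torsion prime to the characteristic}

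Here $p\ge0$. Say that $H$ is \emph{essentially of type (ssumult)} if $(H_{\bar k})_\red$ has a normal subgroup of type (ssumult) whose index is a power of $p$ (index $1$ if $p=0$). This covers all connected group schemes and all commutative ones.

The next lemma is the analogue of Douai's theorem \cite{Dou} for local fields.

\begin{lem}\label{douai}
Let $K=\kappa((t))$, with $\kappa$ perfect and $\Gamma_\kappa\simeq\wh\Z$. Every gerbe over $K$ with connected semisimple group is neutral.
\end{lem}

\begin{proof}
Let $\Sigma$ be the root system and $W$ its Weyl group. Divide the gerbe of pairs $(x,T)$ by the maximal torus $T$. The result is the gerbe of liftings to $\Aut\Sigma$ of an outer action $\Gamma_K\to\Aut(\Sigma)/W$. If a lifting has no nonzero invariants in $\Q\Sigma$, the fibre over it is banded by an anisotropic torus, and is neutral by Lemma~\ref{tori}(a). It remains to find such a lifting. By inducing from finite extensions of $K$, we may assume that $\Sigma$ is irreducible.

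Suppose that $-1\in W$. The lifting that preserves a base has image in $\mathfrak S_3$. As $K$ has at least two nontrivial quadratic characters, one of them does not factor through this image. Multiplying by it gives a lifting that takes the value $-1$.

Suppose that $-1\notin W$, so that $\Aut\Sigma=W\times\{\pm1\}$. If the outer action is nontrivial, lift it to $\{\pm1\}$. If it is trivial, send a generator of $\Gamma_\kappa$ to a Coxeter element.
\end{proof}

\begin{prop}\label{tame}
Suppose that $\Gamma_k$ is procyclic. Let $H$ be a $k$-group which is essentially of type (ssumult), let $\ell\ne p$, and let $e\in E(H)\{\ell\}$. Assume that $e$ vanishes on $H^1(K,H)$ for every $K=\kappa((t))$ with $\kappa\supset k$ perfect and $\Gamma_\kappa\simeq\wh\Z$. Then $e=0$.
\end{prop}

\begin{proof}
Let $\wt H$ be the central extension, and let $q$ denote a power of $p$ if $p>0$. If $\wt H$ has a character of weight $1$ over $k^{1/q}$, its $q$-th power is defined over $k$. If a subgroup of index $q$ containing $\Gm$ has a character of weight $1$, the determinant of the induced representation has weight $q$. In both cases $qe=0$, so $e=0$. We may therefore assume that $k$ is perfect and that there is an exact sequence $1\to L\to H\to S\to1$, with $L$ smooth connected without characters and $S$ smooth of multiplicative type.

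The unipotent radical of the preimage $\wt L$ maps isomorphically onto the unipotent radical $U$ of $L$. So $e$ comes from a class of the same order on $H/U$. Torsors under $H/U$ lift to $H$, since $H^2$ of a field vanishes on smooth connected commutative unipotent groups. We may thus assume that $L$ is semisimple.

By (FJ), choose $\kappa$ containing $\bar k$. The derived group $L'$ of $\wt L$ is semisimple, and $L'\cap\Gm=\mu_m$, where $m$ is the order of $e|_L$. Twist $BL'$ by a class $\beta\in H^2(K,\mu_m)$ of order $m$. Lemma~\ref{douai} then gives an $L$-torsor $\xi$ with $e(\xi)=\pm\beta$. Hence $m=1$, and $e$ comes from the extension $\wt S=\wt H/L'$ of $S$, which has the same order. By Lemma~\ref{douai} again, $S$-torsors over any of our fields $K$ lift to $H$. So we may assume that $H=S$.

Suppose that $\wt S$ is not commutative. Its commutator pairing is killed by a power of $\ell$. So there are $s_1,s_2\in S(\bar k)$ of $\ell$-power order whose lifts have commutator $\zeta\neq1$. Choose these lifts of $\ell$-power order. They generate a finite $\ell$-group, which meets $\Gm$ in some $\mu_n$. With $\kappa\supset\bar k$, the maximal pro-$\ell$ quotient of $\Gamma_K$ is $\Z_\ell^2$. Sending its generators to $s_1,s_2$ defines a torsor $\xi$. The class $e(\xi)$ is the image of $\zeta^{\pm1}\in\mu_n=H^2(\Z_\ell^2,\mu_n)$. This group injects into $\Br K$, because a generator maps to the cyclic algebra formed from $t$ and the unramified extension of degree $n$. So $e(\xi)\ne0$, a contradiction.

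Thus $\wt S$ is of multiplicative type, and $e$ corresponds to a class $a\in H^1(k,\wh S)$. Now choose $\kappa$ with $\Gamma_\kappa\to\Gamma_k$ onto, and let $\sigma$ generate $\Gamma_\kappa$. If $a\ne0$, its image in $H^1(\kappa,\wh S)\subset\wh S/(\sigma-1)$ is nonzero. So there is an invariant homomorphism $\lambda:\wh S\to\Z/\ell^j$ with $\lambda_*a\neq0$. Let $\xi$ be the image of $t\in H^1(K,\mu_{\ell^j})$ under the dual map $\mu_{\ell^j}\to S$. Then $e(\xi)$ has residue $\pm\lambda_*a\neq0$, a contradiction.
\end{proof}

\section{Arbitrary fields}

\begin{theo}\label{main}
Let $k$ be a field of characteristic $p\geq0$. Let $G$ be an extension of a connected reductive $k$-group by a split unipotent group, with $\Pic G_{k_s}=0$. Let $X$ be a homogeneous space of $G$, with stabilizer $H$ over $k_s$. Let $\ell$ be a prime, and assume one of the following:

{\rm(i)} $\ell=p$ and $X$ has standard stabilizer;

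{\rm(ii)} $\ell\ne p$ and $H$ is essentially of type (ssumult).

\noindent Then $\Br_\nr X\{\ell\}\subset\Br_1X$, and there is an exact sequence
$$\Br k\{\ell\}\to\Br_\nr X\{\ell\}\xrightarrow{\ r\ }\Sha^1_{\omega,\alg}(k,[\wh G\to\wh H])\{\ell\}\to H^3(k,\Gm).$$
The last map is zero if $X(k)\ne\emptyset$.
\end{theo}

\begin{proof}
\emph{Step 1: reduction to a procyclic Galois group.} It suffices to prove:
\begin{equation}\label{claim}
\text{if $\Gamma_k$ is a quotient of $\Z_\ell$, then every $\alpha\in\Br_\nr X\{\ell\}$ is constant.}
\end{equation}
Indeed, let $k$ be arbitrary. Applied over $k_s$, this shows that $\alpha$ is algebraic. It then shows that $r(\alpha)$ vanishes on the Sylow $\ell$-subgroup of every procyclic subgroup of $\Gamma_k$, hence on the procyclic subgroup itself. Lemma~\ref{complex} and Proposition~\ref{easy} give the exact sequence.

\emph{Step 2: reduction to the case where $X$ has a point and $G$ is quasi-split.} Let $k_1$ be the function field of the product of $X$ with the variety of Borel subgroups of the reductive quotient of $G$. Choose a procyclic pro-$\ell$ subgroup of $\Gamma_{k_1}$ mapping onto $\Gamma_k$, and let $k'$ be its fixed field. Suppose that $\alpha_{k'}$ is constant. Then $\alpha$ vanishes over $k'_s$. This field is a filtered union of smooth $k_s$-algebras, each of which has a $k_s$-point. So $\alpha$ vanishes over $k_s$. By Lemma~\ref{characters}, the complex $C$ does not change from $k$ to $k'$. Lemma~\ref{inflation} gives $r(\alpha)=0$, so $\alpha$ is constant. We may thus replace $k$ by $k'$. We write $X=G/H$ with $H$ defined over $k$.

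\emph{Step 3: modification of $G$.} Let $T$ be the torus with character group $\wh G$. Choose a surjection $P\to T$ from a quasi-trivial torus, whose kernel is a torus. Replace $G$ by $G\times_TP$ and $H$ by $H\times_TP$; this leaves $X$ unchanged. Hypothesis (i) is preserved. So is (ii), since a smooth connected group without characters maps trivially to $T$.

Now $\wh G$ is a permutation module, so $\Pic G_F=H^1(F,\wh G)=0$ for every field $F\supset k$. A maximal torus of a Borel subgroup of the reductive quotient is an extension of quasi-trivial tori. It is therefore $k$-rational, and the big cell shows that $G$ is $k$-rational. Finally, (BT) and Hilbert's Theorem 90 give $H^1(K,G)=1$ for all the Laurent series fields $K$ used below.

\emph{Step 4: conclusion.} Subtract a constant, so that $\alpha$ vanishes at the base point. By Lemma~\ref{evaluation}(a), $\alpha$ comes from a class $e\in E(H)\{\ell\}$. Let $\kappa$ be perfect with $\Gamma_\kappa\simeq\Z_p$ or $\wh\Z$, let $k\to\kappa[[t]]$ be any ring homomorphism, and put $K=\kappa((t))$. The map $X(K)\to H^1(K,H)$ is onto. So Lemma~\ref{evaluation}(b) gives
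\begin{equation}\label{vanish}
e(\xi)=0\quad\text{for all }\xi\in H^1(K,H).
\end{equation}
In case (ii), Proposition~\ref{tame} gives $e=0$. In case (i), choose $K$ by Lemma~\ref{embedding}. Corollary~\ref{detect} gives $e_K=0$, and Lemma~\ref{characters} gives $e=0$. This proves \eqref{claim}.
\end{proof}

Combining the two cases with Proposition~\ref{examples}, we obtain the following.

\begin{cor}\label{whole}
Let $k$ be any field. Suppose that $H$ is of type (ssumult), or commutative, or a connected extension of a smooth group by a solvable group scheme. Then $\Br_\nr X$ is algebraic, and $r$ induces an injection
$$\Br_\nr X/{\rm im}(\Br k)\hookrightarrow\Sha^1_{\omega,\alg}(k,[\wh G\to\wh H]).$$
It is bijective if $X(k)\ne\emptyset$ or $H^3(k,\Gm)=0$. The same holds for every connected $H$ if $G\subset\GL_n$ and $p>n+1$.
\end{cor}

\begin{cor}
Keep the hypotheses of Theorem~\ref{main}.

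{\rm(a)} If $k$ is finite or separably closed, then $\Br_\nr X\{\ell\}=0$.

{\rm(b)} If $k$ is a global field, then $(\Br_\nr X/{\rm im}(\Br k))\{\ell\}$ is the group of classes in $H^1(k,C)\{\ell\}$ that vanish at almost all places.
\end{cor}

\begin{proof}
In (a), $\Gamma_k$ is procyclic and $\Br k=0$. In (b) we have $H^3(k,\Gm)=0$. A class $a\in H^1(k,C)$ is inflated from a class $a_0$ on a finite quotient $\Delta$ of $\Gamma_k$. By Lemma~\ref{inflation}, $a$ vanishes on the closed subgroup generated by $\sigma$ exactly when $a_0$ is killed by the map $\wh\Z\to\Delta$ sending $1$ to the image of $\sigma$. By the same lemma, vanishing at a finite place unramified in $\Delta$ is this condition for a Frobenius element. Chebotarev's theorem concludes.
\end{proof}

For a completely general stabilizer we have the following bound.

\begin{prop}\label{arbitrary}
Let $p>0$, let $H$ be arbitrary, and choose $h$ such that $H/H_h$ is smooth. The quotient of $\Br_\nr X\{p\}$ by its subgroup $r^{-1}(\Sha^1_{\omega,\alg}(k,C))\{p\}$ is killed by $q=p^h$.
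\end{prop}

\begin{proof}
Steps 1 to 3 above preserve the hypothesis. They reduce us to showing that the class $e$ of Step 4 satisfies $qe=0$. Choose $K$ by Lemma~\ref{embedding}. Apply \eqref{vanish} to the embedding of that lemma composed with the $q$-th power map of $k$. This shows that the Frobenius twist $e^{(q)}$ vanishes on $H^1(K,H^{(q)})$. By Corollary~\ref{detect} and Lemma~\ref{characters}, $e^{(q)}$ splits on the smooth subgroup $H/H_h\subset H^{(q)}$. Composing a splitting character with the Frobenius map of $\wt H$ gives a character of weight $q$.
\end{proof}

\begin{rems}
(1) In case (i), the condition $\Pic G_{k_s}=0$ does not restrict $X$. It can always be achieved by a central isogeny, and this keeps the stabilizer standard.

(2) The two cases of Theorem~\ref{main} really differ. There is a group $H$ of order $32$ for which ${\rm SL}_8/H$ has a nonzero unramified class of $2$-power order over some finite field of odd characteristic \cite[Prop.~8.5 and the remark after it]{BDH}. Over a finite field of characteristic $2$, no smooth stabilizer gives such a class.

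(3) The proof of Lemma~\ref{move} works for every infinitesimal group. To remove the word ``standard'' from Theorem~\ref{main}, it would therefore suffice to prove Lemma~\ref{kill} for all gerbes whose group has height one. We have not been able to do this.
\end{rems}

\end{document}
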